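\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Clusters and cells: A short proof of the measured descent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krauthgamer, Lee, Mendel and Naor proved that an $n$-point metric space $X$
with modulus of padded decomposability $\alpha_X$ embeds into $L_p$ with
distortion $O(\alpha_X^{1-1/p}(\log n)^{1/p})$. We give a short,
self-contained proof, for every $1\le p\le\infty$ and with a universal
constant. Its coordinates are the distances to the complements of a weighted
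family of sets, in which every point is covered by total weight $O(\log n)$.
The sets are the clusters of the given partitions, together with the Voronoi
cells that the points acquire when they are inserted in random order. A small
change to the cells also recovers the volume-respecting form of the theorem.
\end{abstract}

\section{Introduction}

Bourgain~\cite{Bou85} showed that $O(\log n)$ distortion suffices to embed
any $n$-point metric space into Hilbert space. Rao~\cite{Rao99} showed that
one can do better when the space has good random partitions at all scales.
The measured descent theorem of Krauthgamer, Lee, Mendel and
Naor~\cite{KLMN05} contains both results: partitions with padding parameter
$\alpha$ yield distortion $O(\sqrt{\alpha\log n})$. The difficulty is that
the space may have many more than $\log n$ relevant scales, so that a plain
concatenation of single-scale embeddings has too large a Lipschitz constant.

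We obtain the theorem from one observation. The function
$x\mapsto d(x,X\setminus C)$ is $1$-Lipschitz and vanishes outside $C$. Any
number of such functions may therefore be concatenated, provided that no
point lies in many of the sets $C$. It remains to choose the sets. Where
balls grow quickly we use the clusters of the given partitions, and where
they grow slowly we use Voronoi cells.

\myparagraph{Earlier work}
In~\cite{KLMN05}, for each $t$, every point selects the scale at which its
ball has about $2^t$ points, and joins a random set according to a coin
tossed for its cluster at that scale. The analysis must compare the scales
selected by nearby points and establish the independence of several events.
The construction is run twice: on the given partitions, and on those of
Calinescu, Karloff and Rabani~\cite{CKR01}, whose padding is controlled by
local growth~\cite{FHRT03,FRT03}. Lee's gluing lemma~\cite{Lee05} extends
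this approach to arbitrary single-scale maps into Hilbert space. Abraham,
Bartal and Neiman~\cite{ABN11} instead multiply Rao's coordinates by a
growth-dependent factor that is constant on each cluster, and construct
special ``uniformly padded'' partitions for this purpose.

The proof below has no point-dependent choice of scale, no interpolation
between scales and no independence argument, and it constructs no padded
partitions. It does borrow several ideas. The balancing of a bound that
improves with local growth against one that deteriorates with it comes
from~\cite{KLMN05}. Weighting clusters by a growth rate that telescopes is
the idea of~\cite{ABN11}, going back to~\cite{FRT03}. The cells containing a
given point are indexed by its \emph{least-element list}, whose expected
length was bounded by Cohen~\cite{Coh97}. The same estimate underlies
\cite{CKR01,FRT03}; see~\cite{KKMPT08} for the connection. Splitting an
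interval of radii and applying H\"older's inequality is Bourgain's device,
and depth in Voronoi cells is used in a recent extension of his
theorem~\cite{CMMV26}. What we believe to be new is the use of the cells as
coordinates (Lemma~\ref{lem:cells}), and the fact that, next to them, a naive
weighting of the given clusters is enough.

\subsection{Notation}

Throughout, $(X,d)$ is a metric space with $n\ge2$ points,
$B(x,r)=\{y: d(x,y)\le r\}$ is the closed ball, and logarithms are natural.
The least distortion of an embedding of $X$ into $L_p$ is written $c_p(X)$.
If $P$ is a partition of $X$, then $P(x)$ is its cluster containing $x$.

\begin{definition}[Padded decomposability \cite{KLMN05}]\label{def:pad}
Let $\alpha\ge1$. The space $X$ is $\alpha$-decomposable if for every
$\Delta\in\{2^u:u\in\mathbb Z\}$ there is a random partition $P_\Delta$ of
$X$ into clusters of diameter at most $\Delta$ such that, with the convention
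$d(x,\emptyset)=\infty$,
$$
\Pr\big[d(x,X\setminus P_\Delta(x))\ge\Delta/\alpha\big]\ge\tfrac12
\qquad\text{for all }x\in X.
$$
The infimum of all such $\alpha$ is denoted $\alpha_X$.
\end{definition}

\myparagraph{Weightings}
A \emph{weighting} $w$ assigns a number $w(C)\ge0$ to each nonempty proper
subset $C$ of $X$. Its \emph{load} is $\max_x\sum_{C\ni x}w(C)$. Write
$h_C(x)=d(x,X\setminus C)$, and for $1\le p<\infty$ define
$$
f_w:X\to\ell_p,\qquad f_w(x)=\big(w(C)^{1/p}\,h_C(x)\big)_C .
$$
Each $h_C$ is $1$-Lipschitz and vanishes outside $C$. So if $w$ has load at
most $L$, then
\begin{equation}\label{eq:upper}
\|f_w(x)-f_w(y)\|_p^p=\sum_C w(C)\,|h_C(x)-h_C(y)|^p\le 2L\,d(x,y)^p .
\end{equation}

\subsection{Results}

Our goal is the main theorem of~\cite{KLMN05}, in the following explicit form.

\begin{theorem}[Padded embedding theorem]\label{thm:main}
For all $1\le p\le\infty$,
$$
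c_p(X)\le 192\,\alpha_X^{1-1/p}(2+4\log n)^{1/p}.
$$
\end{theorem}

The proof consists of Sections~\ref{sec:lemmas}, \ref{sec:clusters}
and~\ref{sec:cells}, and relies on no outside result. As in~\cite{KLMN05},
the embedding is of Fr\'echet type, and a single weighting serves for all
finite $p$. For each fixed finite $p\ge2$ the bound is known to be
sharp~\cite{JLM}.

For a $k$-point set $Y\subseteq X$, Feige~\cite{Fei00} defines $\vol(Y)$ as
the supremum of $\vol_{k-1}(\conv g(Y))$ over $1$-Lipschitz maps
$g:Y\to\ell_2$. Section~\ref{sec:volume}, which is not needed for
Theorem~\ref{thm:main}, derives a second result of~\cite{KLMN05} by the same
method.

\begin{theorem}[Volume-respecting embeddings]\label{thm:volume}
There are $\eta=O(\sqrt{\alpha_X\log n})$ and a $1$-Lipschitz map
$f:X\to\ell_2$ such that $\vol_{k-1}(\conv f(Y))\ge\vol(Y)/\eta^{k-1}$ for
every $k\ge2$ and every $k$-point set $Y\subseteq X$.
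\end{theorem}

\subsection{The two main lemmas}\label{sec:lemmas}

By a \emph{scale} we mean a number $\Delta=4^u$ with $u\in\mathbb Z$. The
\emph{growth} of $x$ at scale $\Delta$ is
$$
V_\Delta(x)=\log\frac{|B(x,3\Delta)|}{|B(x,2\Delta)|}.
$$
The first lemma is useful when the growth is large, and the second when it
is small.

\begin{lemma}[Cluster lemma]\label{lem:clusters}
If $X$ is $\alpha$-decomposable, there is a weighting $w_1$ of load at most
$\log n$ such that for all $1\le p<\infty$, all scales $\Delta$ and all $x,y$
with $d(x,y)>\Delta$,
$$
\|f_{w_1}(x)-f_{w_1}(y)\|_p^p\ge\tfrac12\,V_\Delta(x)\,(\Delta/\alpha)^p .
$$
\end{lemma}

\begin{lemma}[Cell lemma]\label{lem:cells}
For any $X$ there is a weighting $w_2$ of load at most $1+\log n$ such that
for all $1\le p<\infty$, all scales $\Delta$ and all $x,y$ with
$d(x,y)>6\Delta$,
$$
\|f_{w_2}(x)-f_{w_2}(y)\|_p^p\ge
(\Delta/2)^p\,\big(2+V_\Delta(x)+V_\Delta(y)\big)^{1-p}.
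$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $x\mapsto(d(x,z))_{z\in X}$ is an isometry into $\ell_\infty$, so
assume $p<\infty$. Fix $\alpha>\alpha_X$ and put $w=w_1+w_2$.
By~\eqref{eq:upper}, $f_w$ is $(2+4\log n)^{1/p}$-Lipschitz.

Given $x\ne y$, take the scale with $6\Delta<d(x,y)\le24\Delta$. If
$V_\Delta(x)$ or $V_\Delta(y)$ is at least $\alpha$, then
Lemma~\ref{lem:clusters} bounds $\|f_w(x)-f_w(y)\|_p^p$ from below by
$\frac12\Delta^p\alpha^{1-p}$. Otherwise Lemma~\ref{lem:cells} bounds it from
below by $(\Delta/2)^p(4\alpha)^{1-p}$. In both cases
$$
\|f_w(x)-f_w(y)\|_p\ge\frac{\Delta}{8\,\alpha^{1-1/p}}
\ge\frac{d(x,y)}{192\,\alpha^{1-1/p}} .
$$
Now let $\alpha\downarrow\alpha_X$.
\end{proof}

\section{Clusters and cells}

\subsection{Proof of the cluster lemma}\label{sec:clusters}

Give each cluster the largest growth of any of its points. That is, with
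$P_\Delta$ as in Definition~\ref{def:pad} and $\Delta$ ranging over all
scales, set
$$
m_\Delta(C)=\max_{z\in C}V_\Delta(z),\qquad
w_1(C)=\sum_\Delta\Pr[C\in P_\Delta]\;m_\Delta(C).
$$
If $z\in P_\Delta(x)$, then $B(z,3\Delta)\subseteq B(x,4\Delta)$ and
$B(z,2\Delta)\supseteq B(x,\Delta)$. Hence
$$
\sum_{C\ni x}w_1(C)\le\sum_\Delta\E\,m_\Delta(P_\Delta(x))
\le\sum_\Delta\log\frac{|B(x,4\Delta)|}{|B(x,\Delta)|}=\log n .
$$
If $d(x,y)>\Delta$, the cluster $C=P_\Delta(x)$ has $h_C(y)=0$ and
$m_\Delta(C)\ge V_\Delta(x)$. With probability at least $\frac12$ it also has
$h_C(x)\ge\Delta/\alpha$. These clusters alone therefore contribute at least
$\frac12V_\Delta(x)(\Delta/\alpha)^p$ to the sum in~\eqref{eq:upper}. \qed

\subsection{Proof of the cell lemma}\label{sec:cells}

Order $X$ uniformly at random, and let $\pi(x,r)$ be the earliest point of
$B(x,r)$. The \emph{cell} of $z\in X$ is
$$
C_z=\{x\in X:\ \pi(x,r)=z\text{ for some }r\ge0\}.
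$$
Equivalently, $x\in C_z$ when $z$ is the earliest point of $B(x,d(x,z))$. So
$C_z$ is the Voronoi cell of $z$ at the moment it is inserted. Let $w_2(C)$
be the expected number of points $z$ with $C_z=C$.

\myparagraph{Counting cells}
List $X$ as $z_1,\dots,z_n$ by nondecreasing distance from $x$. The ball
$B(x,d(x,z_k))$ has at least $k$ points, so $\Pr[x\in C_{z_k}]\le1/k$. The
load of $w_2$ is thus at most $\sum_{k\le n}1/k\le1+\log n$. Next, let
$$
S_\Delta(x)=\{\pi(x,r):\ 2\Delta\le r\le3\Delta\}.
$$
Every member of this set other than $\pi(x,2\Delta)$ is a point $z_k$ with
$x\in C_{z_k}$ and $|B(x,2\Delta)|<k\le|B(x,3\Delta)|$. Summing $1/k$ over
this range gives
\begin{equation}\label{eq:count}
\E\,|S_\Delta(x)|\le1+V_\Delta(x).
\end{equation}

\myparagraph{Separating a pair}
Let $d(x,y)>6\Delta$, and fix the order. The balls $B(x,3\Delta)$ and
$B(y,3\Delta)$ are disjoint. Say the earliest point of their union lies in
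$B(y,3\Delta)$, and let $z\in S_\Delta(x)$. Any ball about $y$ that contains
$z$ also contains that earlier point. Hence $y\notin C_z$ and $h_{C_z}(y)=0$.

On the other hand, suppose that $\pi(x,r)=\pi(x,r')=z$ with $r\le r'$. Every
$v$ with $d(x,v)\le\frac{r'-r}2$ satisfies
\begin{equation}\label{eq:sandwich}
B(x,r)\subseteq B\big(v,\tfrac{r+r'}{2}\big)\subseteq B(x,r').
\end{equation}
So $z$ is the earliest point of the middle ball too, and $v\in C_z$. It
follows that the radii $r$ with $\pi(x,r)=z$ lie in an interval of length
$2h_{C_z}(x)$. As $z$ ranges over $S_\Delta(x)$ these intervals cover
$[2\Delta,3\Delta]$, and therefore
\begin{equation}\label{eq:depth}
\sum_{z\in S_\Delta(x)}h_{C_z}(x)\ge\frac\Delta2 .
\end{equation}

Thus, for every order, one of the sets $S_\Delta(x),S_\Delta(y)$, call it
$S$, indexes proper subsets $C_z$ of $X$ with
$\sum_{z\in S}|h_{C_z}(x)-h_{C_z}(y)|\ge\Delta/2$. Taking expectations and
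applying H\"older's inequality,
$$
\frac\Delta2\le\big(\E|S|\big)^{1-1/p}
\Big(\E\sum_{z\in S}|h_{C_z}(x)-h_{C_z}(y)|^p\Big)^{1/p}
\le\big(\E|S|\big)^{1-1/p}\,\|f_{w_2}(x)-f_{w_2}(y)\|_p .
$$
Finally, $\E|S|\le2+V_\Delta(x)+V_\Delta(y)$ by~\eqref{eq:count}. This proves
Lemma~\ref{lem:cells}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
Since $V_\Delta\le\log n$, the cells alone give $c_p(X)\le96(1+\log n)$,
which is Bourgain's theorem.
\end{remark}

\begin{remark}
The cluster lemma is easy because growth is measured at radii larger than the
cluster diameter, where all points of a cluster see nearly the same balls.
The padding of the partitions of~\cite{CKR01} depends on growth at radii
smaller than the diameter, which can vary greatly within a cluster. The cells
handle slow growth on whichever interval of radii we choose, and this is what
lets the two lemmas share the same quantity $V_\Delta$.
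\end{remark}

\subsection{Volume-respecting embeddings}\label{sec:volume}

For Theorem~\ref{thm:volume} we need coordinates that vanish on many points
at once, so we cut the cells into pieces of bounded diameter.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take $p=2$ and $\alpha=2\alpha_X$. For each scale $\Delta$ and each $z$ with
$z\ne\pi(z,30\Delta)$, form the \emph{piece}
$$
C_{z,\Delta}=\{x:\ z\in S_\Delta(x)\}\subseteq C_z\cap B(z,3\Delta).
$$
Let $w_3(C)$ be the expected number of pieces equal to $C$. If $x$ lies in a
piece $C_{z,\Delta}$, then $B(x,33\Delta)$ contains a point earlier than $z$,
so $x$ lies in no piece $C_{z,\Delta'}$ with $\Delta'\ge64\Delta$. Hence $x$
lies in at most three pieces of each cell containing it, and $w_3$ has load
at most $3(1+\log n)$. Put $w=w_1+w_3$ and $f=f_w/\sqrt{6+8\log n}$. This map
is $1$-Lipschitz by~\eqref{eq:upper}.

Let $x,y$ be a closest pair in $Y$, and take the scale with
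$6\Delta<d(x,y)\le24\Delta$. Name the two points so that
$|B(x,3\Delta)|\le|B(y,3\Delta)|$. With probability at least $\frac12$, the
earliest point in the union of these two balls lies in $B(y,3\Delta)$. That
point is then within $30\Delta$ of every $z\in S_\Delta(x)$, so all the
corresponding pieces $C_{z,\Delta}$ are formed. They
satisfy~\eqref{eq:depth} in place of the cells, because the middle radius
in~\eqref{eq:sandwich} lies in $[2\Delta,3\Delta]$ whenever $r$ and $r'$ do.
We apply Cauchy--Schwarz and~\eqref{eq:count} to these pieces, and add the
contribution of the clusters $P_\Delta(x)$ from Section~\ref{sec:clusters}.
With $V=V_\Delta(x)$, this gives
$$
\sum_{C\ni x,\ \diam C\le6\Delta}w(C)\,h_C(x)^2
\ge\frac{(\Delta/4)^2}{1+V}+\frac{V\Delta^2}{2\alpha^2}
\ge\frac{\Delta^2}{32\alpha}.
$$
Every coordinate in this sum vanishes on $Y'=Y\setminus\{x\}$. So $f(x)$ is
at distance at least $d(x,y)/\eta$ from the linear span of $f(Y')$, where
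$\eta=24\sqrt{32\alpha(6+8\log n)}$. For any $1$-Lipschitz $g$, by contrast,
$g(x)$ is within $d(x,y)$ of $g(Y')$. As in~\cite{Fei00}, the
base-times-height formula yields
$$
\vol_{k-1}(\conv f(Y))\ge\frac{d(x,y)}{\eta\,(k-1)}\vol_{k-2}(\conv f(Y')),
\qquad
\vol(Y)\le\frac{d(x,y)}{k-1}\vol(Y').
$$
The theorem follows by induction on $k$, a single point having
$0$-dimensional volume $1$.
\end{proof}

\end{document}
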